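\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Invariant Bilinear Differential Pairings by Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kroeske proved that, apart from certain excluded representations, two irreducible bundles on a regular parabolic geometry admit as many invariant bilinear differential pairings of weighted order $t$ as a tensor product multiplicity predicts. We give a short proof of this theorem and of his first order classification. In every Cartan frame we prescribe the term of the pairing in which the first argument is not differentiated. The remaining terms then solve a square triangular system of linear equations. No splitting operators, curved Casimir operators, tractor bundles or Lie algebra cohomology are needed. Our hypothesis is also weaker. It concerns only one of the two bundles, and it fails exactly when that bundle carries an invariant linear operator of weighted order between $1$ and $t$ on the homogeneous model.
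\end{abstract}

\section*{Notation}
\begin{enumerate}
\item $\g=\g_{-k_0}\oplus\dots\oplus\g_{k_0}=\g_-\oplus\g_0\oplus\p_+$: a graded semisimple Lie algebra, with $\p=\g_0\oplus\p_+$.
\item $G\supset P=G_0\ltimes\exp\p_+$: corresponding Lie groups.
\item $\alpha_i$, $\omega_i$, $\rho$: the simple roots, the fundamental weights and the sum of the latter. The crossed nodes are indexed by $I$.
\item $\V,\W,\E$: finite dimensional irreducible complex representations of $\p$ that lift to $P$. The associated bundles are $V,W,E$.
\item $\V_\tau$: the irreducible $\p$-module whose dual has highest weight $\tau$. Throughout, $\V=\V_\lambda$.
\item $\chi_\tau$: the central character of the $\g$-modules of highest weight $\tau$.
\item $\U_t(\p_+)$: the part of the enveloping algebra $\U(\p_+)$ on which the grading element acts by $t$.
\end{enumerate}

\section{Introduction}

\subsection{The question}
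Let $f$ and $g$ be densities of weights $q$ and $q'$ on a projective or conformal manifold. Passing to another preferred connection adds $q\Upsilon_af$ to $\nabla_af$ and $q'\Upsilon_ag$ to $\nabla_ag$. The expression
$$qf\nabla_ag-q'g\nabla_af$$
is therefore independent of the connection. It is an {\bf invariant bilinear differential pairing}. If $q\neq0$, it is determined by its first term. If $q=0$, it is not, and this is also the weight for which $f\mapsto\nabla_af$ is invariant.

Kroeske's thesis~\cite{k} studies such pairings on all parabolic geometries. Its general theorem (Main result~4 there) says that, under a condition on central characters, each component $\E$ of multiplicity $m$ in $\U_t(\p_+)\otimes\V\otimes\W$ receives an $m$-parameter family of pairings of weighted order $t$. For $t=1$ there is a classification under a finer condition (Main result~2). We prove both. The other two main results of~\cite{k} are closed formulae for special families, and we do not revisit them.

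\subsection{A first case: the Riemann sphere}
Up to dilations, the frames over $0\in\mathbb{CP}_1$ are labelled by $a\in\C$. In the frame $a$, a local section $f$ of $\mathcal O(q)$ is represented by
$$f_a(z)=(1+az)^qf\left(\frac z{1+az}\right).$$
So the section $(1-az)^q$ looks like the constant $1$ in that frame. Let $g$ be a section of $\mathcal O(q')$. We want a pairing
$$B(f,g)(0)=\sum_{k=0}^t\beta_kf^{(k)}(0)$$
whose term without derivatives of $f$ is $fg^{(t)}$ {\em in every frame}. This means that $B((1-az)^q,g)(0)=g_a^{(t)}(0)$ for all $a$, or
$$\sum_{k=0}^t(-a)^k\,q(q-1)\cdots(q-k+1)\,\beta_k=\sum_{k=0}^ta^k\binom tk(q'-t+1)\cdots(q'-t+k)\,g^{(t-k)}(0).$$
If $q\notin\{0,\dots,t-1\}$, comparing coefficients gives exactly one solution. It is invariant, because the problem treats all frames alike. After clearing denominators it is the classical transvectant
$$\sum_{k=0}^t(-1)^k\binom tk\prod_{i=k}^{t-1}(q-i)\prod_{i=t-k}^{t-1}(q'-i)\;f^{(k)}g^{(t-k)}.$$
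The same argument works on every regular parabolic geometry. Curvature only adds terms of lower degree in the variable that replaces $a$.

\subsection{Outline}
Section~2 collects standard facts. Section~3 describes how jets depend on the frame. Section~4 treats first order pairings. Section~5, which does not depend on Section~4, contains the main theorem, the deduction of Kroeske's theorem from it, and a comparison with earlier work.

\section{Background}
For the material of this section see~\cite{cs} and~\cite{h}. We work in the smooth or the holomorphic category, in the latter case with local sections. For real $\g$, weights and enveloping algebras refer to the complexification. Multiplicities are dimensions of spaces of $G_0$-maps, which are the same as $\g_0$-maps if $G_0$ is connected. In particular, a component of a tensor product keeps the action of the centre of $\g_0$ that it has there.

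\subsection{Generalized Verma modules}
A {\bf word} of length $r$ is a tensor $w=X_1\otimes\dots\otimes X_r$ with $X_s\in\g_{i_s}$. Its {\bf depth} is $-(i_1+\dots+i_r)$. We write $[w,v^*]$ for the image of $w\otimes v^*$ in
$$M(\V)=\U(\g)\otimes_{\U(\p)}\V^*.$$
By the Poincar\'e--Birkhoff--Witt theorem, restricting to symmetric tensors over $\g_-$ gives an isomorphism of $G_0$-modules $\odot\g_-\otimes\V^*\cong M(\V)$. The grading element splits $M(\V)$ into eigenspaces $M_k$, $k\geq0$, with $M_0=\V^*$ and $\g_iM_k\subset M_{k-i}$. If $w$ has depth $k$, then $[w,v^*]\in M_k$, where $M_k=0$ for $k<0$. As $\g_{-i}^*\cong\g_i$, the duals are
$$J_k=J_k(\V)=M_k^*\cong\U_k(\p_+)\otimes\V,\qquad J_0=\V.$$
The sum $J_{\leq t}=J_0\oplus\dots\oplus J_t$ is dual to the $P$-module $M_0\oplus\dots\oplus M_t$, so it is a $P$-module too.

A {\bf singular vector of depth $k$} is a non-zero element of $M_k$ that is killed by $\p_+$. These vectors span a $G_0$-module. If $\tau$ is the highest weight of one of its components, then $M(\V)$ contains a highest weight vector for $\g$ of weight $\tau$. Hence
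\begin{equation}\label{char}
\chi_\tau=\chi_\lambda,\qquad\text{and in particular}\qquad\|\tau+\rho\|^2=\|\lambda+\rho\|^2.
\end{equation}

The {\bf degree} of a polynomial on $\p_+$ is always counted so that linear coordinates on $\g_i$ have degree $i$.

\subsection{Parabolic geometries}
Let $(\G\to\mathcal M,\omega)$ be a parabolic geometry of type $(G,P)$ with curvature function $\kappa$. Points of $\G$ are called {\bf frames}. Put $\hat X=\omega^{-1}(X)$ for $X\in\g$, and $\hat w=\hat X_1\cdots\hat X_r$ for a word $w$, extended linearly to all tensors. Then
\begin{equation}\label{comm}
\hat X\hat Y-\hat Y\hat X=\widehat{[X,Y]}-\widehat{\kappa(X,Y)},\qquad\kappa(X,Y)=0\ \text{ if }X\in\p.
\end{equation}
All geometries are assumed {\bf regular}: $\kappa(\g_i,\g_j)\subset\bigoplus_{l>i+j}\g_l$. Normality is not needed.

Sections of $V$ are functions $f:\G\to\V$ with $f(up)=p^{-1}f(u)$. For $v^*\in\V^*$, $A\in\p$ and $p\in P$ we have
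\begin{equation}\label{equiv}
\hat A\langle f,v^*\rangle=\langle f,Av^*\rangle,\qquad
\bigl(\hat w\langle f,v^*\rangle\bigr)(up)=\bigl(\widehat{\Ad(p)w}\,\langle f,pv^*\rangle\bigr)(u).
\end{equation}
Recall that $\p_+$ acts trivially on $\V$, $\W$ and $\E$.

A function on $\G$ is {\bf universal} if it is given by a fixed polynomial, the same for all geometries of type $(G,P)$, in the components of the derivatives $\hat w\kappa$, where $w$ runs through the words in $\g_-$. The empty word is allowed.

\section{Pairings}

\subsection{Jets in a frame}
\begin{definition}
For $f\in\Gamma(V)$ define $j_kf:\G\to J_k$ by
$$\langle j_kf,[y,v^*]\rangle=\hat y\langle f,v^*\rangle,$$
where $y$ is a symmetric tensor over $\g_-$ of depth $k$. Put $j_{\leq t}f=(j_0f,\dots,j_tf)$.
\end{definition}

We have $j_0f=f$, and each $j_kf$ is $G_0$-equivariant by~\eqref{equiv}. The value $j_{\leq t}f(u)$ can be any element of $J_{\leq t}$. Indeed, follow the flow of $\hat Y$ from $u$ for unit time, where $Y\in\g_-$ is small. This gives a chart of $\mathcal M$ together with a local section of $\G$, and the $j_kf(u)$ list the Taylor coefficients of $f$ in these normal coordinates.

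\begin{lemma}\label{order}
For every word $w$ in $\g$ of depth $k$,
$$\hat w\langle f,v^*\rangle=\langle j_kf,[w,v^*]\rangle+\sum_{l<k}\langle j_lf,c_l\rangle$$
with universal functions $c_l:\G\to M_l$. For $k<0$ the right hand side is to be read as zero.
\end{lemma}
\begin{proof}
We use induction on the length of $w$. The empty word is trivial.

Suppose $w$ contains a letter $A\in\p$. Move it to the right end by~\eqref{comm}, which produces no curvature, and let it act on $v^*$ by~\eqref{equiv}. The same rules hold in $M(\V)$. Since $Av^*=0$ for $A\in\p_+$, we are left with shorter words of depth $k$.

Now suppose all letters lie in $\g_-$. For the symmetrization of $w$ the claim is the definition of $j_k$. The word $w$ differs from its symmetrization by a combination of tensors $w_1\otimes(X\otimes Y-Y\otimes X)\otimes w_2$ of the same length and depth. Such a tensor has the same image in $M(\V)$ as the shorter word $w_1\otimes[X,Y]\otimes w_2$, and the corresponding operators differ by $-\hat w_1\widehat{\kappa(X,Y)}\hat w_2$. Expand this by the Leibniz rule. Each term is a universal function times the operator of a shorter word $w_1'\otimes X'\otimes w_2$. Here $w_1'$ is a subword of $w_1$, and by regularity $X'$ has smaller depth than $X\otimes Y$. So this word has depth less than $k$, and the induction hypothesis finishes the proof.
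\end{proof}

Thus $j_{\leq t}f(u)$ determines all derivatives $\hat wf(u)$ of depth at most $t$. It is the {\bf weighted $t$-jet} of $f$, in the sense of~\cite{mo} and~\cite{k}, written in the frame $u$.

\subsection{Change of frame}
Consider polynomial maps $R:\p_+\to\operatorname{End}(J_{\leq t})$ whose block $J_l\to J_k$ has degree at most $k-l$, and so vanishes for $k<l$. Call them {\bf admissible}. The {\bf leading part} of $R$ is obtained by keeping in each block the terms of degree exactly $k-l$. A product of admissible maps is admissible, and its leading part is the product of the leading parts.

\begin{lemma}\label{frame}
For all $u\in\G$ and $Z\in\p_+$,
$$j_{\leq t}f(u\exp Z)=R_u(Z)\,j_{\leq t}f(u),$$
where $R_u$ is admissible, has leading part $\exp(-Z)$, and has coefficients that are universal functions of $u$. Moreover $R_u(0)=1$.
\end{lemma}
\begin{proof}
Let $m=[y,v^*]\in M_k$, with $y$ symmetric over $\g_-$. Write $\Ad(\exp Z)y=\sum_dy_d(Z)$, where $y_d$ is homogeneous of degree $d$ in $Z$. Then $y_d(Z)$ has depth $k-d$, and~\eqref{equiv} gives
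$$\langle j_kf(u\exp Z),m\rangle=\sum_d\bigl(\widehat{y_d(Z)}\langle f,v^*\rangle\bigr)(u).$$
By Lemma~\ref{order}, the $d$-th summand is $\langle j_{k-d}f(u),[y_d(Z),v^*]\rangle$ plus terms that involve $j_lf(u)$ with $l<k-d$. The latter have degree $d<k-l$ in $Z$. So $R_u$ is admissible, and its leading part is the transpose of $m\mapsto\sum_d[y_d(Z),v^*]=\exp(Z)m$. Putting $Z=0$ gives $R_u(0)=1$.
\end{proof}

\subsection{Invariance}
\begin{definition}
An {\bf invariant pairing} $\Gamma(V)\times\Gamma(W)\to\Gamma(E)$ of weighted order at most $t$ is a formula
\begin{equation}\label{form}
B(f,g)=\sum_{k+l\leq t}\beta_{kl}(j_kf\otimes j_lg)
\end{equation}
with universal coefficients $\beta_{kl}$, such that $B(f,g):\G\to\E$ is $P$-equivariant on every regular geometry of type $(G,P)$. Two pairings agree {\bf modulo curvature terms} if they coincide on $G/P$.
\end{definition}

Along a Weyl structure, the derivatives $\hat Y$ become the Weyl connection corrected by the Rho tensor~\cite{cds}. So~\eqref{form} becomes a formula in a Weyl connection and curvature whose value does not depend on the Weyl structure. This is invariance in the sense of~\cite{k}. On $G/P$ an invariant pairing commutes with $G$, and our classification statements cover all pairings with that property.

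\begin{lemma}\label{flat}
Let $\E$ occur in $\U_t(\p_+)\otimes\V\otimes\W$. Every $G$-invariant bilinear differential pairing $\Gamma(V)\times\Gamma(W)\to\Gamma(E)$ on $G/P$ has the form $\sum_{k+l=t}\beta_{kl}(j_kf\otimes j_lg)$ with constant $G_0$-maps $\beta_{kl}$.
\end{lemma}
\begin{proof}
Any bilinear differential operator is a finite sum of terms $\beta_{kl}(j_kf\otimes j_lg)$, with unique coefficient functions on $G$. Invariance under left translations makes them constant. They are then $G_0$-maps, and the grading element forces $k+l=t$.
\end{proof}

\section{The first order case}
For a component $\V_\tau$ of $\g_1\otimes\V$ put $2c_{\lambda\tau}=\|\tau+\rho\|^2-\|\lambda+\rho\|^2$.

\begin{theorem}[{\cite[Main result 2]{k}}]\label{first}
Let $\E$ have multiplicity $x\geq1$ in $\g_1\otimes\V\otimes\W$. Suppose that $c_{\lambda\tau}\neq0$ for every $\V_\tau\subset\g_1\otimes\V$ with $\E\subset\V_\tau\otimes\W$, or that the same holds with $\V$ and $\W$ exchanged. Then there is an $x$-parameter family of invariant pairings $\Gamma(V)\times\Gamma(W)\to\Gamma(E)$ of weighted order one. Modulo curvature terms there are no others.
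\end{theorem}
\begin{proof}
By symmetry we may assume the first alternative. For $t=1$, Lemma~\ref{frame} forces $R_u(Z)=\exp(-Z)$. So, for $G_0$-maps $\phi$ and $\psi$, the formula $\phi(f\otimes j_1g)+\psi(j_1f\otimes g)$ is invariant on any given geometry if and only if
\begin{equation}\label{one}
\psi(Zv\otimes w)=-\phi(v\otimes Zw)\qquad\text{for all }Z\in\g_1,\ v\in\V,\ w\in\W.
\end{equation}
Here $Zv\in J_1(\V)$ and $Zw\in J_1(\W)$. The left hand side defines a linear map
$$\Hom_{G_0}(J_1(\V)\otimes\W,\E)\to\Hom_{G_0}(\g_1\otimes\V\otimes\W,\E)$$
between spaces of dimension $x$. Its kernel is $\Hom_{G_0}(\mathbb K^*\otimes\W,\E)$, where $\mathbb K^*=J_1/\g_1J_0$ is dual to the span of the singular vectors of depth one. By~\eqref{char}, every component $\V_\tau$ of $\mathbb K^*$ has $c_{\lambda\tau}=0$, so the kernel vanishes by hypothesis. Hence~\eqref{one} has exactly one solution $\psi$ for each $\phi$, and $\phi$ ranges over a space of dimension $x$. By Lemma~\ref{flat} these are all the pairings on $G/P$.
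\end{proof}

\subsubsection*{Remark}
In~\cite{k}, $2c_{\lambda\tau}$ is introduced as $c(\tau)-c(\lambda)-c(-\alpha_i)$. Here $c(\mu)=(\mu,\mu+2\rho_0)$, $\rho_0$ is half the sum of the positive roots of $\g_0$, and $i\in I$ is such that $\tau-\lambda+\alpha_i$ is a combination of roots of $\g_0$. Since $\|\alpha_i\|^2=2(\rho,\alpha_i)$, the two expressions differ by $2(\rho-\rho_0,\tau-\lambda+\alpha_i)$. This is zero, as $\rho-\rho_0$ is orthogonal to the roots of $\g_0$.

\section{Higher order pairings}

\subsection{Interpolation}
\begin{definition}
The representation $\V$ is {\bf non-degenerate to order $t$} if $M(\V)$ has no singular vectors of depth $1,\dots,t$. A weighted $t$-jet is {\bf constant in the frame $u$} if $j_1f(u)=\dots=j_tf(u)=0$.
\end{definition}

Written in the frame $u$, the jets that are constant in the frame $u\exp Z$ are the vectors $R_u(Z)^{-1}v$ with $v\in\V=J_0$. The next lemma says that a linear map on jets can take arbitrary polynomial values of degree at most $t$ on them.

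\begin{lemma}\label{interp}
Let $\V$ be non-degenerate to order $t$, let $u\in\G$, and let $\mathbb F$ be a finite dimensional vector space. For every polynomial $b:\p_+\to\Hom(\V,\mathbb F)$ of degree at most $t$ there is exactly one linear map $\beta=(\beta_0,\dots,\beta_t):J_{\leq t}\to\mathbb F$ with
\begin{equation}\label{system}
\beta\bigl(R_u(Z)^{-1}v\bigr)=b(Z)v\qquad\text{for all }Z\in\p_+,\ v\in\V.
\end{equation}
The component $\beta_k$ depends linearly, with universal coefficients, on the homogeneous parts of $b$ of degree at least $k$.
\end{lemma}
\begin{proof}
We may take $\mathbb F=\C$, so that $\beta_k\in M_k$. The diagonal blocks of $R_u$ are constant, hence equal to $1$. Therefore $R_u^{-1}=\sum_{i=0}^t(1-R_u)^i$. This map is admissible with universal coefficients, and its leading part is $\exp Z$. So $\beta_k$ contributes to the left hand side of~\eqref{system} a polynomial of degree at most $k$, whose part of degree $k$ is
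$$(S_k\beta_k)(Z)\,v=\langle\exp(Z)v,\beta_k\rangle.$$
Here $S_k$ maps $M_k$ to the homogeneous polynomials $\p_+\to\V^*$ of degree $k$, and it does not depend on the geometry. Source and target have the same dimension, because $\dim\g_{-i}=\dim\g_i$.

We claim that $S_k$ is injective for $k\leq t$. Let $0\neq m\in M_k$. By non-degeneracy we can apply homogeneous elements of $\p_+$ to $m$ one after another, never obtaining zero, until we arrive in $M_0$. Hence $m$ does not annihilate $\U(\p_+)\V\subset J_{\leq t}$. This space is spanned by the vectors $\exp(Z)v$, so $S_km\neq0$.

Sorted by degree, \eqref{system} is thus a triangular system with the constant invertible maps $S_k$ on the diagonal and universal entries elsewhere. Solve it for $\beta_t,\beta_{t-1},\dots,\beta_0$ in turn.
\end{proof}

\subsection{The main result}
\begin{theorem}\label{main}
Let $\V$ be non-degenerate to order $t$, let $\W$ be arbitrary, and let $\E$ have multiplicity $m\geq1$ in $\U_t(\p_+)\otimes\V\otimes\W$.
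\begin{enumerate}
\item For each $\phi$ in the $m$-dimensional space $\Hom_{G_0}(\V\otimes J_t(\W),\E)$ there is exactly one invariant pairing $B_\phi:\Gamma(V)\times\Gamma(W)\to\Gamma(E)$ of weighted order at most $t$ such that
\begin{equation}\label{cond}
B_\phi(f,g)(u)=\phi\bigl(f(u)\otimes j_tg(u)\bigr)
\end{equation}
whenever the weighted $t$-jet of $f$ is constant in the frame $u$.
\item On every geometry the map $\phi\mapsto B_\phi$ is linear and injective, and $B_\phi$ has weighted order exactly $t$ for $\phi\neq0$.
\item On $G/P$ every $G$-invariant pairing $\Gamma(V)\times\Gamma(W)\to\Gamma(E)$ is some $B_\phi$. So, modulo curvature terms, there are no other invariant pairings.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $x\in\mathcal M$ and $g\in\Gamma(W)$. We look for a linear map from the weighted $t$-jets of $V$ at $x$ to the fibre $E_x$ that satisfies~\eqref{cond} in all frames over $x$. This problem involves no choices.

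To solve it, pick a frame $u$ over $x$. Every other frame over $x$ is $u\exp(Z)a$ with $Z\in\p_+$ and $a\in G_0$. Since $\phi$ and the $j_k$ are $G_0$-equivariant, the conditions at $u\exp(Z)a$ and at $u\exp Z$ are equivalent. Write the unknown map in the frame $u$ as $f\mapsto\beta(j_{\leq t}f(u))$. As $\exp Z$ acts trivially on $\E$, the conditions at the frames $u\exp Z$ are precisely~\eqref{system}, with
$$b(Z)v=\phi\bigl(v\otimes j_tg(u\exp Z)\bigr).$$
By Lemma~\ref{frame} for $W$, this is a polynomial of degree at most $t$. By Lemma~\ref{interp} the problem has exactly one solution, which we call $B_\phi(\,\cdot\,,g)(x)$.

It remains to check the form of the solution. By Lemma~\ref{frame}, the part of $b$ of degree $d$ is linear in the $j_lg(u)$ with $l\leq t-d$, with universal coefficients. By Lemma~\ref{interp}, $\beta_k$ is then linear in the $j_lg(u)$ with $l\leq t-k$, again with universal coefficients. So in every frame $B_\phi$ is given by one and the same formula~\eqref{form}. This proves~1.

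Uniqueness shows that $B_\phi$ is linear in $\phi$. The values $f(u)$ and $j_tg(u)$ in~\eqref{cond} are arbitrary, which gives the rest of~2. Finally, a $G$-invariant pairing on $G/P$ satisfies~\eqref{cond} with $\phi=\beta_{0t}$, by Lemma~\ref{flat}. So it equals $B_\phi$ by uniqueness.
\end{proof}

\subsection{Central characters}
We recall the hypothesis of~\cite{k}. Choose integers $N_i\geq0$ for $i\in I$ and let $N$ be their minimum. Let $\Lambda$ be obtained from $\lambda$ by replacing the coefficient of $\omega_i$ with $N_i$ for all $i\in I$. Let $L(\Lambda)$ be the finite dimensional irreducible $\g$-module of highest weight $\Lambda$. The $\p$-module
$$\mathbb L=L(\Lambda)\otimes\C_{\lambda-\Lambda}$$
is dual to what is called the $M$-module in~\cite{k}. As a $\g_0$-module it is graded by depth, $\mathbb L=\mathbb L_0\oplus\mathbb L_1\oplus\cdots$, with $\mathbb L_0=\V^*$.

\begin{corollary}[{\cite[Main result 4]{k}}]\label{four}
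Suppose that $\chi_\tau\neq\chi_\lambda$ for the highest weight $\tau$ of every component of $\mathbb L_k$, $k\geq1$. Let $t\leq N$, and let $\E$ have multiplicity $m$ in $\U_t(\p_+)\otimes\V\otimes\W$. Then on regular parabolic geometries of type $(G,P)$ there is an $m$-parameter family of invariant pairings $\Gamma(V)\times\Gamma(W)\to\Gamma(E)$ of weighted order $t$.
\end{corollary}
\begin{proof}
We use the standard presentation of $L(\Lambda)$~\cite[Theorem 21.4]{h}. It is the quotient of the Verma module by the submodule generated by the highest weight vectors $X_{-\alpha_i}^{(\Lambda,\alpha_i^\vee)+1}v_\Lambda$, one for each simple root. Those with $i\notin I$ already vanish in $M(\V_\Lambda)$. Those with $i\in I$ have depth $N_i+1$, so the submodule they generate lies in depths greater than $N$. Hence, for $k\leq N$, there are isomorphisms of $\g_0$-modules
$$\mathbb L_k\cong M_k(\V_\Lambda)\otimes\C_{\lambda-\Lambda}\cong M_k(\V).$$
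By~\eqref{char}, $\V$ is non-degenerate to order $N$, and Theorem~\ref{main} applies.
\end{proof}

In~\cite{k} the same hypothesis is imposed on $\W$ as well. Neither this nor the condition for $k>t$ is needed.

\subsubsection*{Example}
For projective structures in dimension $n$ we have $\g=\mathfrak{sl}_{n+1}$ and $\lambda=q\omega_1+\sum_{i=1}^{n-1}a_i\omega_{i+1}$. Write $\lambda+\rho=(x_0,\dots,x_n)$, so that $x_0-x_1=q+1$ and $x_i-x_{i+1}=a_i+1$. By Pieri's formula~\cite{fh}, the components of $M_l$ have
$$\tau+\rho=(x_0-l,x_1+d_1,\dots,x_n+d_n),\qquad d_i\geq0,\quad\sum_id_i=l,\quad d_{i+1}\leq a_i.$$
If such a component consists of singular vectors, then by~\eqref{char} and Harish-Chandra's theorem~\cite[Theorem 23.3]{h} this tuple is a permutation of $(x_0,\dots,x_n)$. If $d_i>0$, then $x_i+d_i$ is none of $x_1,\dots,x_n$, so it equals $x_0$. The numbers $x_i+d_i$ are distinct, so this happens for only one index $i=j+1$. Hence
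$$q=l-1-j-(a_1+\dots+a_j),\qquad\text{with }j=0\text{ or }a_j\geq l.$$
For $1\leq l\leq t$ these are the excluded weights up to order $t$ of~\cite{k}. Theorem~\ref{main} therefore contains the projective classification given there, without the assumption $t\geq\max a_i$.

\subsection{Excluded representations}
On $G/P$ we have $R_u(Z)=\exp(-Z)$. So an invariant linear operator from $V$ to an irreducible bundle that is non-zero of weighted order $k$ gives singular vectors of depth $k$. The converse holds even in the curved case if $k$ is minimal.

\begin{proposition}\label{excluded}
Let $k\geq1$ be the least positive depth in which $M(\V)$ has singular vectors, and let $\mathbb K\subset M_k$ be their span. Then on regular geometries there is an invariant linear operator $D:\Gamma(V)\to\Gamma(\G\times_P\mathbb K^*)$ whose term of highest weighted order is $j_kf|_{\mathbb K}$.
\end{proposition}
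\begin{proof}
For $m\in\mathbb K$ we have $\langle\exp(Z)v,m\rangle=0$, so the polynomial $\langle R_u(Z)^{-1}v,m\rangle$ has degree less than $k$. By Lemma~\ref{interp} with $t=k-1$, there is exactly one map
$$f\mapsto j_kf(u)|_{\mathbb K}+\sum_{l<k}\beta_l(j_lf(u))$$
that kills every weighted $k$-jet which is constant in some frame of the fibre through $u$. Its coefficients are universal. Neither this condition nor the highest order term depends on $u$, because the diagonal blocks of $R_u$ equal $1$.
\end{proof}

\subsubsection*{Remark}
The pairing $Df\otimes g$ is non-zero and satisfies~\eqref{cond} with $\phi=0$ and $t=k$. So pairings of all orders up to $t$ are determined by $\phi$ if and only if $\V$ is non-degenerate to order $t$.

\subsection{Comparisons}
The proof of Corollary~\ref{four} in~\cite{k} computes the composition series of the $M$-modules from Kostant's theorem and decomposes their tensor product. It then lifts both arguments by splitting operators. These are made from higher order versions of the curved Casimir operator of~\cite{cso}, which are constructed there for the classical Lie algebras and $G_2$. Our proof consists of Lemmas~\ref{order}, \ref{frame} and~\ref{interp}, and it is the same for all $\g$. Its formulae may contain $\kappa$ explicitly, and we do not claim that they coincide with those of~\cite{k} on curved geometries. The proof of Theorem~\ref{first} keeps Kroeske's obstruction equation and replaces his Casimir computation by a dimension count.

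The closest later work is on equivariant quantization, where the pairing is between a symbol and a section. For $|1|$-gradings, \v Cap and \v Silhan~\cite{csi} apply a splitting operator to the symbol alone, so a hypothesis on only one argument already occurs there. Their splitting operators come from the quadratic curved Casimir operator. For conformal structures see also~\cite{mr} and~\cite{si}. Michel~\cite{mi} showed, for locally flat $|1|$-graded geometries, that a unique quantization exists exactly when the symbols carry no invariant operator that lowers their degree. His proof passes to a limit in the Casimir construction. Theorem~\ref{main} gives a criterion of this kind for curved geometries and all gradings.

The algebra behind the flat case is well known. The maps $S_k$ are the Shapovalov pairing, see for example~\cite{al}. Prescribing $\phi$ corresponds to prescribing the expectation value of an intertwining operator between Verma modules, as in~\cite[Proposition 2.2]{es}. Normal coordinates~\cite{cs} and the reordering of words in Lemma~\ref{order} (compare~\cite{ss}) are standard too. What we have not seen elsewhere is the formulation~\eqref{cond} as an interpolation problem on a single fibre of $\G$, together with the observation that regular curvature cannot change the diagonal of that problem.

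\section{Outlook}
\begin{enumerate}
\item Kroeske conjectured that a coincidence of central characters in an $M$-module always comes with an invariant linear operator from $V$ to one of its composition factors. We have not proved this. Theorem~\ref{main} and Proposition~\ref{excluded} reach its purpose in another way, since each representation that we exclude does carry such an operator.
\item Suppose that $\V$ or $\W$ is non-degenerate to order $t$. Then Theorem~\ref{main} shows that every pairing of weighted order $t$ on $G/P$ has a curved analogue. If both are degenerate, the method gives no general answer.
\end{enumerate}

\end{document}
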